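\documentclass[12pt]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Instability threshold of the iterative solution of the Percus-Yevick
equation for hard rods and for hard spheres in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The instability of the Picard iteration for the integral equations of a classical fluid has been proposed as a freezing criterion. It was later observed numerically in hard rods, which cannot freeze. We give a rigorous analysis for hard spheres in the Percus-Yevick approximation. In every dimension $d$ the Floquet spectrum is real and below $1$, and the iteration is unstable when the packing fraction is close to $1$. For hard rods we obtain the whole spectrum from one elementary equation. There is a single threshold, $\rho_{inst}\simeq0.678$, preceded by a single jump in the slope of the Lyapunov exponent. For large $d$ we prove that stability is lost at packing fraction $(e/8)^{d/2}\exp[O(\sqrt{d\log d})]$. At exponentially higher densities the structure factor has exponentially high peaks.
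\end{abstract}

\maketitle

\section{Introduction}

The pair structure of a classical fluid is usually computed from the Ornstein-Zernike equation and an approximate closure. Let $h$ and $c$ be the total and direct correlation functions, and let $\gamma=h-c$. The two relations form a fixed point problem $\gamma=A\gamma$, and the simplest way to solve it is the Picard iteration $\gamma_{j+1}=A\gamma_j$. Near a solution, errors are propagated by the Floquet operator $M=\partial A/\partial\gamma$. The Lyapunov exponent $\lambda$ is the logarithm of the spectral radius of $M$.

Malescio, Giaquinta and Rosenfeld \cite{M98,M00a,M00b} found that, for several three dimensional fluids, $\lambda$ becomes positive at a density $\rho_{inst}$ close to freezing. They proposed this as a one-phase freezing criterion. Fantoni and Pastore \cite{FP} objected that the threshold depends on the algorithm. They also computed $\lambda$ for hard rods, with the Percus-Yevick (PY) and hypernetted chain (HNC) closures, and found an instability although this fluid has no phase transition \cite{VanHove}. Their curves showed an apparent jump of $d\lambda/d\rho$ at a density $\rho_c<\rho_{inst}$. They suggested that the growth of correlations lies behind both the instability and freezing.

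These findings come from computations on a grid. We know of no proof that a threshold exists, no formula for it, and no result on its dependence on the dimension $d$. The closest work in high dimension concerns the Kirkwood instability studied by Frisch and Percus \cite{Frisch}; see also \cite{Slanina,Schmid}. If $c$ is replaced by the Mayer function, the structure factor diverges at packing fraction $(e/8)^{d/2+o(d)}$. That calculation does not control the solution of the nonlinear PY equation or the iteration.

In this paper we study the scheme of Ref.~\cite{FP} for PY hard spheres, without discretization. We show that the instability occurs in every dimension, always through the eigenvalue $-1$ (Theorem \ref{t1}). For hard rods we find all the eigenvalues. This proves the PY observations of Ref.~\cite{FP} and gives exact equations for $\rho_{inst}$ and $\rho_c$ (Theorem \ref{t2}). We then determine the threshold for large $d$ up to a subexponential factor (Theorem \ref{t3}). We do not treat the HNC closure.

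\section{Technical details}

\subsection{The Floquet operator}

The spheres have unit diameter and number density $\rho$. The packing fraction is $\eta=2^{-d}\rho v_d$, where $v_d$ is the volume of the unit ball. A tilde denotes the Fourier transform, and
\[
\av{f}=\int f(k)\,\frac{d^dk}{(2\pi)^d},\qquad \|f\|^2=\av{f^2}.
\]
Let $\HH$ be the space of transforms of real radial $L^2$ functions supported in the core $r\le1$, and let $P$ be the orthogonal projection on $\HH$. By the Paley-Wiener theorem, $\HH$ consists of the real even entire functions of $k$ of exponential type at most $1$ and finite norm.

The PY closure sets $c=-(1+\gamma)$ in the core and $c=0$ outside. Put
\[
u=-\rho\tilde c\in\HH,\qquad S=\frac1{1+u},\qquad N(u)=\frac{u^2}{1+u}.
\]
Here $S$ is the structure factor. One Picard step is
\begin{equation}\label{picard}
\rho\tilde\gamma_{j+1}=N(u_j),\qquad u_{j+1}=u_0+PN(u_j),
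\end{equation}
where $u_0$ is $\rho$ times the transform of the indicator of the core. Starting from $u_0$ means starting from $\gamma=0$.

A {\sl solution} is a fixed point with $u(k)>-1$ for all $k$. Since $u$ is continuous and vanishes at infinity, $S$ is then bounded above and away from zero. The fixed point equation is $P(Su)=u_0$, that is,
\begin{equation}\label{rep}
\av{Suw}=\rho\,w(0)\qquad\text{for all }w\in\HH .
\end{equation}
Two solutions would satisfy $\av{SS'(u-u')^2}=0$, so there is at most one (compare \cite{Pastore}). We need no general existence theorem. The solution is explicit for hard rods, it is constructed in Theorem \ref{t3}(a), and our other statements hold whenever it exists.

Since $N'(u)=1-S^2$, the Floquet operator is $M=(1-S^2)P$. This is the continuum form of the matrix used in \cite{FP}. It is compact because $1-S^2$ vanishes at infinity. Its nonzero eigenvalues are those of $1-T$, where
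\[
T=PS^2P\quad\text{on }\HH .
\]
The operator $T$ is self-adjoint, and its spectrum contains $1$. Thus
\begin{equation}\label{T}
\av{S^2w^2}\le\|T\|\av{w^2}\quad(w\in\HH),\qquad 1\le\|T\|\le\sup S^2 .
\end{equation}

\subsection{The kernel for hard rods}

Let $d=1$, $0<\rho<1$, $q=1-\rho$ and $a=\rho/q$. The PY structure factor is the exact one \cite{Zernike,Wertheim}:
\[
S=1+G(s)+G(-s),\qquad G=\frac z{1-z},\qquad z=\frac{ae^{-s}}{s+a},\qquad s=ik .
\]
To construct $T$ we need the inverse transform $W(r)$ of $S^2-1$ for $0<r<2$.

From $z(s)z(-s)=a^2/(a^2-s^2)$ we get $G(s)G(-s)=-a^2S/s^2$. Hence
\[
S^2-1=F(s)+F(-s),\qquad F=2G+G^2-\frac{a^2}{s^2}(1+2G).
\]
The only singularity of $G$ in ${\rm Re}\,s\ge0$ is at the origin, where
\[
G=\frac\rho s-\rho\Big(1-\frac\rho2\Big)+\rho\Big(\frac12-\frac{2\rho}3+\frac{\rho^2}4\Big)s+O(s^2).
\]
It follows that $F=-2\rho a^2/s^3-W_0/s+O(1)$, with
\[
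W_0=-\rho(1+q^2)+\rho a^2\Big(1-\frac{4\rho}3+\frac{\rho^2}2\Big).
\]
This polar part is odd, so it cancels in $F(s)+F(-s)$. The function $F+2\rho a^2/s^3+W_0/s$ is analytic and $O(1/|s|)$ in ${\rm Re}\,s\ge0$. It is therefore the Laplace transform of $W$.

For ${\rm Re}\,s\ge1$ we have
\[
F=-\frac{a^2}{s^2}+\frac{2a(s-a)}{s^2}e^{-s}+e^{-2s}O(s^{-2}),
\]
and the last term contributes only for $r>2$. With $\Theta$ the unit step, we obtain
\begin{equation}\label{W}
W(r)=W_0-a^2r+\rho a^2r^2+2a[1-a(r-1)]\Theta(r-1),\qquad 0<r<2 .
\end{equation}

\subsection{Estimates in high dimension}

Let $\nu=d/2$ be large. We write $f\lesssim g$ if $f\le\nu^Cg$ with an absolute constant $C$. Define
\[
\eta_*=\frac{(\nu/8)^\nu}{\Gamma(\nu+1)}\sim\frac{(e/8)^{d/2}}{\sqrt{\pi d}},\qquad X=\frac\eta{\eta_*},
\]
and let $\Lambda_m(k)=g_mk^{-m}J_m(k)$ with $g_m=2^m\Gamma(m+1)$. The function $\Lambda_m$ is even and entire of type $1$, with $\Lambda_m(0)=1$.

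We use the following facts, valid for $m\ge1$ \cite{NIST}. On $(0,m]$, $J_m$ is positive and increasing, and $\Lambda_m$ is decreasing. Also $|J_m(k)|\le\min(1,k^m)$, $J_m(m)\ge{\rm const}\cdot m^{-1/3}$, and $\int_0^\infty J_m^2\,dk/k=1/(2m)$. Finally, Eq.~10.14.5 of \cite{NIST} implies
\begin{equation}\label{kap}
J_m(mz)\le\exp[-m(1-z^2)^{3/2}/3],\qquad 0<z\le1 .
\end{equation}

In the variable $t=k^2$ we have $\av f=\nu(v_dg_\nu^2)^{-1}\int_0^\infty f\,t^{\nu-1}dt$. Equation (\ref{rep}) becomes
\begin{equation}\label{rept}
\int_0^\infty Suw\,t^{\nu-1}dt=X\nu^{\nu-1}g_\nu\,w(0).
\end{equation}

For $B\ge\nu^2$, take $w=\Lambda_\nu(\nu k/\sqrt B)$ in (\ref{T}). This function is at least $\Lambda_\nu(\nu)$ for $t\le B$, and $\int w^2t^{\nu-1}dt=g_\nu^2B^\nu\nu^{-2\nu-1}$. Since $\nu J_\nu(\nu)^2\ge1$ for large $\nu$, we get
\begin{equation}\label{star}
\int_0^BS^2t^{\nu-1}dt\le\|T\|B^\nu,\qquad \int_0^BS\,t^{\nu-1}dt\le\|T\|^{1/2}B^\nu .
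\end{equation}
The second bound follows from the first by the Cauchy-Schwarz inequality.

Equation (\ref{rep}) says that $u/\rho$ is the reproducing kernel at $k=0$ for the weight $S$. Its zeros can therefore be studied by the classical methods for orthogonal polynomials \cite{Szego}, which the next lemma adapts.

\begin{lemma}\label{l1}
Let $u$ be a solution.

(a) $u=u(0)\prod_j(1-t/t_j)$, with $u(0)>0$ and $0<t_1<t_2<\cdots$.

(b) If $X\ge1$, then $t_1>\nu^2/2$.

(c) Let $\HH_1=\{f\in\HH:\|kf\|<\infty\}$. Suppose that $f(0)=0$ and $\av{(B-t)Sf^2}>0$ for all nonzero $f$ in a two dimensional subspace of $\HH_1$. Then $t_2<B$.
\end{lemma}

\pf (a) Taking $w=u$ in (\ref{rep}) gives $u(0)>0$. As a function of $t$, $u$ is entire of order at most $1/2$ and is not a polynomial. Hadamard's theorem gives the infinite product. A nonreal, negative or multiple zero would give a polynomial factor $Q$ of $u$, of degree one or two, with $Q\ge0$ for $t\ge0$. Then $w=tu/Q\in\HH$ would give $\av{Nt/Q}=0$, which is impossible.

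(b) Take $w=u/(1-t/t_1)$ in (\ref{rept}). The integrand is nonpositive for $t>t_1$. For $t<t_1$ we have $0<Su<1$ and $0<w\le u(0)$. Hence $t_1^\nu>X\nu^\nu g_\nu\ge(2\nu^2/e)^\nu$.

(c) Give $\HH_1$ the scalar product $(f,f')_1=\av{tSff'}$. It is then the radial Sobolev space $H_0^1$ of the core, with an equivalent norm. The operator $\mathcal Df=[f-f(0)u/u(0)]/t$ maps $\HH_1$ into itself, and by (\ref{rep})
\[
(\mathcal Df,f')_1=\av{Sff'}-\rho f(0)f'(0)/u(0).
\]
So $\mathcal D$ is self-adjoint, and it is compact by Rellich's theorem. If $\mathcal Df=\zeta f$ with $\zeta\ne0$ and $f\neq0$, then $(1-\zeta t)f=f(0)u/u(0)$. Thus $\zeta$ is simple and equals some $1/t_j$. On the given subspace, $(\mathcal Df,f)_1>(f,f)_1/B$. By the min-max principle, two of the numbers $1/t_j$ exceed $1/B$. \qed

We attach to a solution the number $R>0$ defined by
\begin{equation}\label{R}
\int_0^\infty\frac{N\,t^\nu}{(t+R)^2}\,dt=R^{\nu-1}.
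\end{equation}
It exists and is unique, because the left side is positive and decreasing in $R$, while the right side increases from $0$ to $\infty$. The next lemma shows that two zeros well below $R$ force a high peak of $S$ between them.

\begin{lemma}\label{l2}
If $X\ge1$, $\nu^2\le B\le R$ and $t_2\le B$, then $\|T\|\gtrsim(R/B)^{\nu-1}$.
\end{lemma}

\pf Write $u=Dv$ with $D=(t-t_1)(t-t_2)$. By Lemma \ref{l1}(a), $v$ is positive, decreasing and log-concave on $[0,t_2]$. Taking $w=tv$ in (\ref{rept}) gives
\begin{equation}\label{I}
I:=\int_{t_1}^{t_2}\frac{Nt^\nu}{|D|}\,dt=\int_{t\notin[t_1,t_2]}\frac{Nt^\nu}{|D|}\,dt .
\end{equation}
Since $|D|\le(t+R)^2$, we have $2I\ge R^{\nu-1}$. It suffices to show that $I\lesssim\|T\|B^{\nu-1}$. We may therefore assume $I\ge400\nu B^{\nu-1}$.

{\sl Shape of the peak.} On $(t_1,t_2)$ put $y=-u\in(0,1)$. Let $t_0$ be the maximum point of $y$, and set $\ell=t_0-t_1$ and $V=v(t_1)$. At $t_0$,
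\[
0\ge(\log v)'=-\frac1\ell+\frac1{t_2-t_0}\ge-\frac1\ell .
\]
Thus $t_2-t_0\ge\ell$, and $y(t_0)<1$ gives $v(t_0)\le\ell^{-2}$. Log-concavity then gives $V\le e\,v(t_0)\le e/\ell^2$.

The function $(t_2-t)v$ is also log-concave, with logarithmic derivative $-1/\ell$ at $t_0$. Hence $y\le\xi e^{1-\xi}$, where $\xi=(t-t_1)/\ell$. Taylor's formula gives $e^{\xi-1}-\xi\ge\xi(\xi-1)^2/6$ for $\xi\ge0$, so $y/(1-y)\le6\ell^2/(t-t_0)^2$. Since $N/|D|=vy/(1-y)$, we obtain
\begin{equation}\label{shape}
\frac N{|D|}\le\min\Big\{VS,\ \frac{17}{(t-t_0)^2}\Big\},\qquad t_1<t<t_2 .
\end{equation}

{\sl Size of $V$.} We claim that $Vt_0^{\nu+1}\lesssim I$. If $Vt_0^2\le16\nu^2$, this follows from our assumption on $I$. Otherwise $\ell<t_0/(2\nu)$. For $t\le(1-1/\nu)t_0$ we then have $u\ge V(t_1-t)^2\ge1$, and so $N/D=vu/(1+u)\ge V/2$. Integrating over this range in the second expression of (\ref{I}) proves the claim.

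{\sl Concentration.} Put $\delta=400t_0^\nu/I$, so that $\delta\le t_0/\nu$. We split the first integral in (\ref{I}) and use (\ref{shape}). Where $|t-t_0|>t_0/\nu$ we have $t\le(\nu+1)|t-t_0|$, so this region contributes at most
\[
17(\nu+1)^2B^{\nu-1}/(\nu-1)\le I/4 .
\]
The region $\delta<|t-t_0|\le t_0/\nu$ contributes at most $34e\,t_0^\nu/\delta\le I/4$. The remaining interval $U$ has length at most $2\delta$ and satisfies
\[
I/2\le eVt_0^\nu\int_US\,dt .
\]
By the claim, $\int_US\,dt\gtrsim t_0$. The Cauchy-Schwarz inequality now gives
\[
\int_US^2t^{\nu-1}dt\gtrsim t_0^{\nu+1}/\delta\gtrsim I\,t_0 .
\]
By (\ref{star}), the left side is at most $e\|T\|\max(\nu^2,t_0)^\nu$. By Lemma \ref{l1}(b), this is at most $2e\|T\|t_0B^{\nu-1}$. Hence $I\lesssim\|T\|B^{\nu-1}$. \qed

\section{Analytical results}

\subsection{Arbitrary dimension}

Together with the Picard scheme we consider the mixed scheme $\gamma_{j+1}=\alpha A\gamma_j+(1-\alpha)\gamma_j$, with $\alpha>0$.

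\begin{theorem}\label{t1}
In any dimension and at any solution, the spectrum of $M$ is real and lies below $1$. The exponent $\lambda$ has the sign of $\|T\|-2$, and the exponent of the mixed scheme has the sign of $\alpha\|T\|-2$. For fixed $d$, $\|T\|\to\infty$ as $\eta\uparrow1$ along any family of solutions.
\end{theorem}

\pf The spectrum of $T$ lies in $[\inf S^2,\|T\|]$ and contains $\|T\|$. The linearized mixed scheme has the same spectrum as $1-\alpha T$. This gives the first two statements.

Let $f$ be the transform of the indicator of the ball $r\le1/2$. Let $H\ne0$ be the transform of a real radial $L^2$ function supported in this ball, with $H(0)=0$. Both $f^2$ and $H^2$ belong to $\HH$. Since $Su=1-S$, Eq.~(\ref{rep}) gives
\[
\av{Sf^2}=(1-\eta)\av{f^2},\qquad \av{SH^2}=\av{H^2}.
\]
Let $1_Z$ be the indicator of the set where $f^2<\sqrt{1-\eta}\,H^2$. Then
\[
\av{H^2}-\sqrt{1-\eta}\,\av{f^2}\le\av{SH^21_Z}\le\big(\|T\|\av{H^2}\av{H^21_Z}\big)^{1/2}.
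\]
As $\eta\uparrow1$ we have $\av{H^21_Z}\to0$, because $f\neq0$ almost everywhere. So $\|T\|\to\infty$. \qed

\subsection{Hard rods}

Recall that $q=1-\rho$ and $a=\rho/q$. Define
\[
\chi(n,q)=\arctan\frac{qn}{(1+q)n^2+q^2}.
\]

\begin{theorem}\label{t2}
Let $d=1$ and $0<\rho<1$.

(a) The nonzero eigenvalues of $M$ are simple. They are $\mu_j=1-n_j^2$, $j\in\mathbb Z$, where $n_j$ is the unique positive root of
\begin{equation}\label{sec}
\frac{an}{1-n^2}=\chi(n,q)+j\pi .
\end{equation}
They are ordered as $\mu_{-1}<\mu_{-2}<\cdots<0<\cdots<\mu_1<\mu_0<1$.

(b) We have $\lambda<0$ for $\rho<\rho_{inst}$ and $\lambda>0$ for $\rho>\rho_{inst}$, where $\rho_{inst}$ is the unique root of
\begin{equation}\label{inst}
\frac{\sqrt2\,\rho}{1-\rho}+\arctan\frac{\sqrt2\,(1-\rho)}{5-4\rho+\rho^2}=\pi .
\end{equation}

(c) There is exactly one density $\rho_c$ at which $\mu_0=|\mu_{-1}|$, and $\rho_c<\rho_{inst}$. The exponent $\lambda$ is analytic except at $\rho_c$, where its slope jumps upward.

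(d) For each $0<\alpha<2$ the mixed scheme has a single threshold, given by $n_{-1}^2=2/\alpha$. Every density in $(0,1)$ is the threshold for exactly one $\alpha$.
\end{theorem}

The left side of (\ref{inst}) is $3.129$ at $\rho=0.677$ and $3.155$ at $\rho=0.679$, so $\rho_{inst}\simeq0.678$. Solving $\mu_0=|\mu_{-1}|$ in (\ref{sec}) gives $\rho_c\simeq0.673$.
\medskip

\pf {\sl The eigenvalue equation.} Let $n^2\ne1$ be an eigenvalue of $T$, with $n>0$, and put $\kappa=n^2-1$. In real space the eigenfunction $\varphi$ is even and satisfies
\[
\kappa\varphi(x)=\int_{-1}^1W(|x-x'|)\varphi(x')\,dx' .
\]
By (\ref{W}), $\varphi$ is smooth on $[0,1]$. The equation holds if and only if its two sides have the same second derivative on $(0,1)$, and the same right derivative and value at $0$. These three conditions are
\begin{align}
\kappa\varphi''(x)&=4\rho a^2\!\int_0^1\!\varphi\,dx'-2a^2[\varphi(x)+\varphi(1-x)]-2a\varphi'(1-x),\label{c1}\\
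\kappa\varphi'(0)&=2a\varphi(1),\label{c2}\\
\kappa\varphi(0)&=2\int_0^1W\varphi\,dx .\label{c3}
\end{align}

Put $y=x-1/2$ and $\theta=an/\kappa$. Split $\varphi$ on $[0,1]$ into parts $\varphi_e$ and $\varphi_o$, even and odd in $y$. Equation (\ref{c1}) becomes
\[
\kappa\varphi_o''=2a\varphi_e',\qquad \kappa\varphi_e''=4\rho a^2\!\int_0^1\!\varphi\,dx-4a^2\varphi_e-2a\varphi_o' .
\]
Eliminating $\varphi_o$ gives $\varphi_e''+4\theta^2\varphi_e={\rm const}$. The general solution of (\ref{c1}) is therefore
\[
\varphi=b_1(n\cos2\theta y+\sin2\theta y)+b_2+b_3y,\qquad b_3=2\rho(b_1\kappa\sin\theta-b_2).
\]
Condition (\ref{c2}) reads $2a(b_1\kappa\sin\theta-b_2)+(\kappa-a)b_3=0$, that is, $(1+\kappa)b_3=0$. So $b_3=0$ and, up to a factor,
\[
\varphi=n\cos2\theta y+\sin2\theta y+\kappa\sin\theta .
\]
In particular the eigenvalue is simple.

To impose (\ref{c3}), we write (\ref{W}) on $(0,1)$ as
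\[
W=-\rho(1+q^2)-\frac{\rho^2q}2-\frac{\rho^2a}6-\rho ay+\rho a^2\Big(y^2-\frac1{12}\Big).
\]
With $\beta=(\sin\theta-\theta\cos\theta)/(2\theta^2)$, the integrals over $|y|<1/2$ are
\[
\int\varphi=\frac{\kappa\sin\theta}\rho,\qquad \int y\varphi=\beta,\qquad \int\Big(y^2-\frac1{12}\Big)\varphi=\frac\kappa a\Big(\frac{\sin\theta}6-\beta\Big).
\]
Moreover $2\rho an^2\beta=q\kappa^2\sin\theta-\rho\kappa n\cos\theta$. After division by $\kappa$, (\ref{c3}) becomes
\[
n\cos\theta+(\kappa-1)\sin\theta=\rho n\cos\theta-(2+2q^2+\rho q+q\kappa)\sin\theta .
\]
This is $qn\cos\theta+[(1+q)n^2+q^2]\sin\theta=0$, which is equivalent to (\ref{sec}) for some integer $j$.

{\sl The roots.} Let $f=\tan\chi$, and denote partial derivatives by subscripts. We have $f<1/2$, so $\chi<0.464$. Also $d\chi=f(1+f^2)^{-1}d\log f$ and $f/(1+f^2)<\chi$. Differentiating $\log f$ gives
\begin{equation}\label{chi}
|n\chi_n|\le\chi,\qquad |q\chi_q|\le\chi,\qquad n\chi_n\le\frac{q^2\chi}{n^2+q^2}.
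\end{equation}

For $j\ge0$, a root of (\ref{sec}) lies in $(0,1)$ and solves $a/(1-n^2)=(\chi+j\pi)/n$. The left side increases from $a$ to $\infty$. The right side decreases, by (\ref{chi}), from a value at least $1/q>a$. So there is exactly one root.

For $j<0$, a root exceeds $1$ and solves $an/(n^2-1)=|j|\pi-\chi$. The left side decreases from $\infty$ to $0$. The right side increases, since $\chi_n<0$ for $n>1$. Again there is exactly one root. The same monotonicity gives the ordering, and the implicit function theorem shows that each $\mu_j$ is analytic in $\rho$. This proves (a).

{\sl Dependence on the density.} By (\ref{sec}),
\begin{equation}\label{two}
\mu_0=\frac{an_0}{\chi(n_0,q)},\qquad |\mu_{-1}|=\frac{an_{-1}}{\pi-\chi(n_{-1},q)} .
\end{equation}
Let $\epsilon_j=d\log|\mu_j|/d\log a$. Using $d\log q/d\log a=-\rho$, we find
\[
\epsilon_0=\frac{1+\rho q\chi_q/\chi}{1+\dfrac{\mu_0}{2n^2}\Big(1-\dfrac{n\chi_n}\chi\Big)},\qquad
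\epsilon_{-1}=\frac{1-\rho q\chi_q/(\pi-\chi)}{1-\dfrac{|\mu_{-1}|}{2n^2}\Big(1+\dfrac{n\chi_n}{\pi-\chi}\Big)},
\]
evaluated at $n_0$ and $n_{-1}$ respectively. The second denominator lies in $(1/2,1)$. Since $0.464/(\pi-0.464)<0.174$, it follows that $\epsilon_{-1}>0.82$ at every density. Thus $\|T\|=n_{-1}^2$ increases strictly with $\rho$, and by (\ref{sec}) it runs from $1$ to $\infty$. Parts (b) and (d) follow from Theorem \ref{t1}; Eq.~(\ref{inst}) is (\ref{sec}) with $j=-1$ and $n^2=2$.

As $\rho\to0$, both $n_0$ and $n_{-1}$ tend to $1$, and (\ref{two}) gives $\mu_0>|\mu_{-1}|$. At $\rho_{inst}$ the inequality is reversed. So the two curves cross below $\rho_{inst}$.

At any crossing, (\ref{two}) gives $n_0<0.174\,n_{-1}$, while $n_{-1}^2=1+\mu_0<2$. Hence $n_0^2<0.061$ and $\mu_0>0.939$. The second equation in (\ref{two}) then gives $a>1.77$, so $n_0^2+q^2<0.2$. By (\ref{chi}),
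\[
\epsilon_0\le\frac2{1+\mu_0/[2(n_0^2+q^2)]}<0.6<\epsilon_{-1}.
\]
All crossings are thus transversal and in the same direction, so there is only one. Since $\lambda=\log\max(\mu_0,|\mu_{-1}|)$, this proves (c). \qed

\subsection{High dimension}

\begin{theorem}\label{t3}
There are absolute constants $C$ and $d_0$ such that the following holds for $d\ge d_0$.

(a) If $\eta\le\eta_*e^{-\sqrt{2d}}$, the Picard iteration started from $\gamma=0$ converges to a solution. At this solution $\lambda\le-(d/2)^{1/4}$, and $\sup S\le1+o(1)$ as $d\to\infty$.

(b) If $\eta\ge\eta_*$ and $L=\min\{\log(\eta/\eta_*),\,d/2\}$, any solution satisfies
\[
\sup S^2\ge\|T\|\ge d^{-C}\exp\Big(\frac{L^2}{288\,d}\Big).
\]
\end{theorem}

In particular $\lambda>0$ for all $\eta\ge\eta_*\exp(C'\sqrt{d\log d})$, with $C'$ an absolute constant. Every change of stability therefore occurs at
\begin{equation}\label{main}
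\eta_{inst}=(e/8)^{d/2}\exp[O(\sqrt{d\log d})]=2^{-(0.7786\ldots+o(1))d}.
\end{equation}

\noindent{\it Proof of (a).} Here $X\le e^{-2\sqrt\nu}$ and $u_0=X(\nu/k)^\nu J_\nu(k)$, with $\|u_0\|^2=\rho^2v_d$. The angular average of a plane wave is $\Lambda_{\nu-1}(kr)$. So every $w\in\HH$ obeys
\[
w(k)^2\le K(k)\|w\|^2,\qquad K(k)=\int_{r\le1}\Lambda_{\nu-1}(kr)^2\,d^dr .
\]
Put $\mathcal J(k)=\int_0^kJ_{\nu-1}(z)^2z\,dz\le k^2/2$ and $E=\|u_0\|\sqrt K$. A change of variable gives
\[
\av{fK}=\int_0^\infty f\mathcal J\,\frac{dk}k,\qquad E=X\Big(\frac\nu k\Big)^\nu\Big(\frac{\mathcal J}{2\nu}\Big)^{1/2}.
\]

Let $k_*=\nu-\sqrt\nu$. For $k\le k_*$ we have $\mathcal J\le k^2J_{\nu-1}^2/2$. We also have $kJ_{\nu-1}=2\nu J_\nu-kJ_{\nu+1}\le2\nu J_\nu$ in this range. For $k\ge k_*$ we use $\mathcal J\le k^2/2$ and $(\nu/k_*)^{\nu-1}\le2e^{\sqrt\nu}$. The result is
\begin{equation}\label{E}
E\le\sqrt\nu\,u_0\quad(k\le k_*),\qquad E\le\sqrt\nu\,e^{-\sqrt\nu}(k_*/k)^{\nu-1}\quad(k\ge k_*).
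\end{equation}

Consider the ball $\mathcal U=\{u\in\HH:\|u-u_0\|\le\|u_0\|/\sqrt\nu\}$. By (\ref{E}), every $u\in\mathcal U$ is nonnegative for $k\le k_*$ and satisfies $|u|\le2E=o(1)$ for $k\ge k_*$. For $u,u'\in\mathcal U\cup\{0\}$ it follows that $|1-SS'|\le m$, where $m=1$ for $k\le k_*$ and $m=8E$ for $k>k_*$. By (\ref{kap}) and (\ref{E}), for large $\nu$,
\[
\av{mK}\le\frac{\nu^2}4J_{\nu-1}(k_*)^2+4\int_{k_*}^\infty Ek\,dk\le\exp(-\nu^{1/4}).
\]

Now $N(u)-N(u')=(1-SS')(u-u')$. For $w,w'\in\HH$ we have
\[
|\av{(1-SS')ww'}|\le\av{mK}\,\|w\|\,\|w'\| .
\]
So $PN$ has Lipschitz constant at most $\exp(-\nu^{1/4})$ on $\mathcal U\cup\{0\}$. In particular $\|PN(u)\|\le2\exp(-\nu^{1/4})\|u_0\|$ on $\mathcal U$. The map (\ref{picard}) is therefore a contraction of $\mathcal U$ into itself. At its fixed point, the same estimate with $u'=u$ gives $\|1-T\|\le\exp(-\nu^{1/4})$, and $u\ge-o(1)$ gives the bound on $S$. \qed

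\noindent{\it Proof of (b).} We may assume $L\ge1$, since $\|T\|\ge1$. Put
\[
p=\nu+6,\qquad \Delta=L/2,\qquad s=\Big(\frac\Delta{12\nu}\Big)^2 .
\]
Then $\nu^{-2}\le576s\le1$ and $\nu s=L^2/(288d)$. We must show that $\|T\|\gtrsim e^{\nu s}$. Let $R$ be given by (\ref{R}).

{\sl Case 1: $\sqrt R<p+\Delta$.} Take $w=\Lambda_p(k)$ in (\ref{rept}). Two applications of the Cauchy-Schwarz inequality, with (\ref{R}) and (\ref{T}), give
\begin{align*}
(X\nu^{\nu-1}g_\nu)^2&\le R^{\nu-1}\int Sw^2(t+R)^2t^{\nu-2}dt\\
&\le R^{\nu-1}\Big(\|T\|\int w^2t^{\nu-1}dt\int w^2(t+R)^4t^{\nu-3}dt\Big)^{1/2}.
\end{align*}
Since $|J_p(k)|\le\min(1,k^p)$, we have $\int w^2t^{\nu-1+i}dt\le2g_p^2\lesssim g_\nu^2$ for $|i|\le2$. Therefore
\[
X^2\nu^{2\nu}\lesssim\|T\|^{1/2}(1+R)^{\nu+1}\lesssim\|T\|^{1/2}\nu^{2\nu}e^{2\Delta}.
\]
As $X\ge e^L$, we get $\|T\|^{1/2}\gtrsim e^L$, which is more than enough.

{\sl Case 2: $\sqrt R\ge p+\Delta$.} Put $B=(1-s)R$, which is at least $\nu^2$. Put also $\tau=p/\sqrt R<1$ and $x=t/R$. For $b_1^2+b_2^2=1$ consider
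\[
f=x(b_1+b_2x)\,\frac{\Lambda_p(\tau k)}{\Lambda_p(p)}\,\cos\big[(1-\tau)\sqrt{t-B}\,\big].
\]
The middle factor is at least $1$ for $x\le1$, and its modulus is everywhere $\lesssim x^{-p/2}$. The cosine is of Chebyshev type: it is bounded for $t>B$ and grows exponentially below $B$. Thus $f$ is entire of type at most $1$, belongs to $\HH_1$, and vanishes at $0$. Write
\[
\int_0^\infty(B-t)Sf^2t^{\nu-1}dt=I_+-I_-,
\]
where $I_+$ comes from $t<B$ and $I_-$ from $t>B$.

Integration by parts with the second bound in (\ref{star}) gives
\[
I_-\lesssim R\int_B^\infty x^{-\nu-1}S\,t^{\nu-1}dt\lesssim\|T\|^{1/2}R^{\nu+1}.
\]

For $I_+$ we keep only the interval $Q$ where $1-3s\le x\le1-2s$. There $B-t\ge sR$, and the cosine is at least $\frac12e^{\Delta\sqrt s}=\frac12e^{12\nu s}$. From $u\le1+2N$ and (\ref{R}),
\[
\int_Q\frac{dt}S=\int_Q(1+u)\,dt\le10R(1-3s)^{-\nu}.
\]
Also $\int_Q|x(b_1+b_2x)|\,dt\gtrsim R$, uniformly in $b_1$ and $b_2$, because $s\gtrsim1$. By the Cauchy-Schwarz inequality,
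\[
\int_QSx^2(b_1+b_2x)^2dt\gtrsim R(1-3s)^\nu .
\]
Using $1-3s\ge e^{-6s}$, we obtain
\[
I_+\gtrsim R^{\nu+1}e^{24\nu s}(1-3s)^{2\nu}\ge R^{\nu+1}e^{12\nu s}.
\]

If $I_+\le I_-$ for some $(b_1,b_2)$, then $\|T\|^{1/2}\gtrsim e^{12\nu s}$ and we are done. Otherwise Lemma \ref{l1}(c) gives $t_2<B$. Lemma \ref{l2} then gives $\|T\|\gtrsim(1-s)^{-(\nu-1)}\gtrsim e^{\nu s}$. \qed

\section{Conclusions}

For PY hard rods the failure of the freezing criterion is now an exact result, independent of any grid. The iteration becomes unstable at the root of (\ref{inst}), although the PY pair correlation function is exact and the fluid has no transition. The change of slope seen in Ref.~\cite{FP} is a level crossing: the dominant eigenvalue switches from $\mu_0$ to $\mu_{-1}$. By a choice of the mixing parameter, the threshold can be moved to any density.

In no dimension does an eigenvalue reach $+1$, which is what a bifurcation to another solution would require. The instability is an overshoot, in which the error changes sign at every step. Sufficient damping always removes it.

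Our bounds also support the suggestion of Ref.~\cite{FP} that the instability reflects enhanced structure. By (\ref{T}), it requires $\sup S>\sqrt2$. For large $d$, Theorem \ref{t3} shows that the PY structure factor passes any fixed height above $1$ within the window (\ref{main}). This includes the Hansen-Verlet value $2.85$ \cite{HV}. The two criteria therefore select the same exponential scale, that of the Kirkwood instability \cite{Frisch}. This scale is exponentially above the predicted ideal glass transition, at $\eta\sim2^{-d}d\log d$ \cite{PZ}.

We have proved that the threshold is unique only for $d=1$, and we have not computed its value for $d=3$. For the HNC closure the Floquet operator is $(S^2-1)h$, where $h$ changes sign. The reduction to a self-adjoint operator then fails, and that case remains open.

\end{document}
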